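\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tX}{\widetilde{X}}
\let\Im\relax
\let\Re\relax
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diam}{diam}

\title[Uniform degeneration along harmonic map rays]
{A short proof of the uniform degeneration of hyperbolic surfaces along harmonic map rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

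\begin{document}

\begin{abstract}
We give a short proof of a theorem of Sakai: along the harmonic map ray of a quadratic differential with poles of order at least $2$, the rescaled distance functions converge to the distance of the dual $\R$-tree, uniformly outside any neighborhood of the Gromov boundary of the fundamental group.
The proof integrates one elementary pointwise inequality along a flat geodesic.
It also shows that the error at time $t$ is $O(t^{-1/2})$, which is optimal for ideal polygons.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a closed Riemann surface with $n\geq 1$ points removed, and let $\varphi$ be a holomorphic quadratic differential on $X$ with a pole of order at least $2$ at every puncture.
Apart from the exceptional cases in which $\varphi$ has no zero, each multiple $t\varphi$, $t>0$, is the Hopf differential of a harmonic diffeomorphism $h_t$ from $X$ onto the interior of a complete hyperbolic surface $C_t$ with geodesic boundary.
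The family $\{C_t\}_{t>0}$ is the \textit{harmonic map ray} of $\varphi$.
This paper concerns its behavior as $t\to\infty$.

We first recall the background.
Harmonic map rays of closed surfaces were introduced by Wolf, who found their limits in the Thurston boundary \cite{Wol89} and described their degeneration to $\R$-trees \cite{Wol95}.
For differentials with poles as above, the rays are provided by \cite{Wol91b,HTTW95,Gup21,Sag23,All24}.
In this setting Sakai \cite{Sak24} proved that the degeneration is uniform on non-compact regions which reach into the punctures.
Our purpose is to give a simpler proof of his theorem, together with a rate of convergence.

Let $\tX$ be the universal cover of $X$, and let $d_t$ be the distance on $\tX$ given by the lift of the metric $(4t)^{-1}h_t^\ast C_t$.
Let $\pr_\varphi\colon\tX\to T(\varphi)$ be the projection to the $\R$-tree dual to the vertical foliation, and put $I_\varphi(x,y)=d_{T(\varphi)}(\pr_\varphi x,\pr_\varphi y)$.
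We begin with the case where $X=\C$ and $\varphi$ is a nonconstant polynomial, so that $C_t$ is an ideal polygon.

\begin{theorema}[Theorem \ref{thm:polygon}]\label{thmA}
In the ideal polygon case there is a constant $K=K(\varphi)$ such that $0\leq d_t-I_\varphi\leq K/\sqrt{t}$ on $\C\times\C$ for all large $t$.
\end{theorema}

In general the deck group $\Gamma$ of $\tX$ is free, and its Gromov boundary $\partial_\infty\Gamma$ is attached to $\tX$ as recalled in Section \ref{sec:ends}.

\begin{theorema}[Theorem \ref{thm:general} and Corollary \ref{cor:GH}]\label{thmB}
For every neighborhood $U$ of $\partial_\infty\Gamma$ in $\tX\cup\partial_\infty\Gamma$ there is a constant $K=K(\varphi,U)$ such that, for all large $t$,
\[
0\leq d_t(x,y)-I_\varphi(x,y)\leq K/\sqrt{t}\qquad(x,y\in\tX\setminus U).
\]
In particular, $(\tX\setminus U,d_t)$ has Gromov--Hausdorff limit $(\pr_\varphi(\tX\setminus U),d_{T(\varphi)})$.
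\end{theorema}

Without the rate, these are Theorems A and B of \cite{Sak24}.
The proof there starts from Minsky's estimates \cite{Min92} (see also \cite{Wol91a}).
It bounds the lengths of infinite horizontal and vertical leaves in the half-planes, strips and cylinders around the poles, passes to a fundamental domain which is convex in the flat metric, and deforms each flat geodesic into a staircase curve.

We need none of these steps.
Let $\delta$ be the flat distance on $\tX$, and let $\rho$ be the flat distance to the zeros.
One application of the maximum principle shows that the length element of $d_t$ exceeds the transverse measure by at most $2/(t\rho^2)$ times the flat length element.
This holds in every direction, so we can integrate it along the flat geodesic from $x$ to $y$ itself.
The main observation is that we do not have to know where this geodesic goes.
By the triangle inequality alone, the time it spends near the zeros is controlled by the number
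\[
\delta(x,y)-\rho(x)-\rho(y).
\]
This yields an explicit estimate for all pairs of points of $\tX$ (Proposition \ref{prop:key}).
It remains to bound the number above, which is immediate for ideal polygons and requires one short lemma in general.

We close with the sources of the ingredients.
The lower bound $I_\varphi\leq d_t$ is proved as in \cite{Sak24}.
The idea of cutting across a small neighborhood of each zero, whose diameter is bounded by its perimeter, is also taken from there, and Proposition \ref{prop:tiles} is \cite[Proposition 4.2]{Sak24}.
We prove all of these, so no result of that paper is assumed.
Our pointwise bound is obtained by Ahlfors' proof of the Schwarz lemma \cite{Ahl38}.
Such interior bounds are well known, also with exponential decay; see \cite{Han96,DW15,Nie23}, and \cite{SS25} for higher rank.
Dumas \cite{Dum17} uses polynomially decaying estimates along flat geodesics in a similar spirit, for Epstein maps in place of harmonic maps.

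\section{Preliminaries}

\subsection{Harmonic map rays}\label{subsec:rays}

Let $X$, $\varphi$, $h_t$ and $C_t$ be as in the first paragraph of the introduction; the surface $C_t$ is allowed to have cusps.
We orient $C_t$ so that $h_t$ preserves the orientation.
Let $\pi\colon\tX\to X$ be the universal covering.
We denote the lift of $\varphi$ again by $\varphi$, the lift of $(4t)^{-1}h_t^\ast C_t$ by $g_t$, and the length element of $g_t$ by $ds_t$.
Since $C_t$ is complete and has geodesic boundary, $(\tX,d_t)$ is isometric to a convex open subset of the hyperbolic plane of curvature $-4t$.

\subsection{Flat metric and dual $\R$-tree}

Let $Z\subset\tX$ be the zero set of $\varphi$.
Away from $Z$ there are \textit{natural coordinates} $\zeta=\xi+i\eta$, in which $\varphi=d\zeta^2$.
The length element $|d\zeta|$ defines the \textit{flat distance} $\delta$ on $\tX$.
We write $B(x,r)$ for its closed balls, and set
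\[
\rho(x)=\delta(x,Z).
\]
We use the following standard facts (see \cite{Str84} and \cite[Chapters II.1, II.4 and II.5]{BH99}).
The flat metric is complete because the poles have order at least $2$, and $(\tX,\delta)$ is a proper CAT(0) space.
In particular, two points are joined by a unique geodesic, local geodesics are geodesics, and balls are convex.
A ball containing no zero is a Euclidean disk.
A ball centered at a zero of order $k$ and containing no other zero is a Euclidean cone of angle $(k+2)\pi$.

The vertical foliation has the leaves $\{\xi=\text{constant}\}$ and the transverse measure $|d\xi|$.
Its leaf space is $T(\varphi)$, whose distance is defined by
\[
I_\varphi(x,y)=\inf_c\int_c|d\xi|,
\]
where $c$ runs over the piecewise smooth paths from $x$ to $y$.
It is classical that the flat geodesic $\gamma$ from $x$ to $y$ attains the infimum:
\begin{equation}\label{eq:realize}
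I_\varphi(x,y)=\int_\gamma|d\xi|.
\end{equation}
Indeed, all but countably many leaves avoid $Z$, and these are complete flat geodesics.
If such a leaf crosses $\gamma$ transversely, then it meets $\gamma$ only once, so it separates $x$ from $y$ and meets every path $c$.
Integrating over the leaves gives $\int_\gamma|d\xi|\leq\int_c|d\xi|$.

\subsection{Geometry of harmonic maps}

Let $\mathcal H$ and $\mathcal L$ be the holomorphic and antiholomorphic energy densities of $h_t$ in a natural coordinate of $\varphi$.
They satisfy the classical identities \cite{SY78,Wol89}
\begin{gather*}
h_t^\ast C_t=t\,d\zeta^2+(\mathcal H+\mathcal L)|d\zeta|^2+t\,d\bar\zeta^2,\\
\mathcal H\mathcal L=t^2,\qquad \Delta\log\mathcal H=2(\mathcal H-\mathcal L),
\end{gather*}
where $\Delta=\partial_\xi^2+\partial_\eta^2$.
The Jacobian $\mathcal H-\mathcal L$ is positive, so $\mathcal H=te^{G}$ and $\mathcal L=te^{-G}$ for a smooth function $G>0$ on $\tX\setminus Z$.
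The identities become
\begin{equation}\label{eq:bochner}
g_t=d\xi^2+\sinh^2(G/2)\,|d\zeta|^2,\qquad \Delta G=4t\sinh G.
\end{equation}
The next lemma is the only analytic estimate that we need.

\begin{lemma}\label{lem:pointwise}
For every $t>0$, we have on $\tX\setminus Z$
\begin{equation}\label{eq:pointwise}
|d\xi|\leq ds_t\leq|d\xi|+\frac{2}{t\rho^2}\,|d\zeta|.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<R<\rho(p)$, and identify $B(p,R)$ with $\{|\zeta|\leq R\}$.
The function $v=R^2-|\zeta|^2$ satisfies $\Delta\log v=-4R^2/v^2$.
Since $v^2e^G$ vanishes on the boundary, it takes its maximum at an interior point $q$.
At $q$ we have $\Delta(G+2\log v)\leq0$, and hence
\[
2t(e^G-1)\leq4t\sinh G=\Delta G\leq 8R^2/v^2 .
\]
Therefore
\[
R^4e^{G(p)}\leq v(q)^2e^{G(q)}\leq v(q)^2+4R^2/t\leq R^4+4R^2/t,
\]
and so $2\sinh(G(p)/2)\leq e^{G(p)}-1\leq4/(tR^2)$.
Now let $R\to\rho(p)$ and use the formula for $g_t$ in \eqref{eq:bochner}.
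\end{proof}

The proof also confirms that $Z\neq\varnothing$, since otherwise $R\to\infty$ would give $G=0$.
As $\varphi$ has finitely many zeros on $X$, we can fix $\sigma>0$ and $\Theta>0$ such that distinct points of $Z$ are at flat distance at least $3\sigma$, and all cone angles are at most $\Theta$.

\section{Convergence of distance functions: ideal polygon case}

\subsection{Main result}

We treat first the case in which no topology is involved.

\begin{theorem}\label{thm:polygon}
Let $\varphi$ be a nonconstant polynomial quadratic differential on $X=\C$.
There is a constant $K$ such that $0\leq d_t-I_\varphi\leq K/\sqrt t$ on $\C\times\C$ for all $t\geq\sigma^{-2}$.
\end{theorem}

The estimates of the next subsection hold for arbitrary $X$ and $\varphi$, and they will serve in the general case without change.

\subsection{Estimate along a flat geodesic}

\begin{lemma}\label{lem:ball}
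If $r=t^{-1/2}\leq\sigma$ and $p\in Z$, then the $d_t$-diameter of $B(p,r)$ is at most $\frac32\Theta r$.
\end{lemma}

\begin{proof}
On the circle $\partial B(p,r)$ we have $\rho=r$, so $ds_t\leq3|d\zeta|$ by \eqref{eq:pointwise}.
Thus the circle has $g_t$-length at most $3\Theta r$, and $d_t$-diameter at most $\frac32\Theta r$.
In the hyperbolic plane the distance from a point has no local maximum, so a compact set has the same diameter as its boundary.
By Section \ref{subsec:rays}, this applies to $B(p,r)\subset(\tX,d_t)$.
\end{proof}

For $x,y\in\tX$ we define the \textit{excess}
\[
E(x,y)=\max\{0,\ \delta(x,y)-\rho(x)-\rho(y)\}.
\]

\begin{proposition}\label{prop:key}
For all $x,y\in\tX$ and all $t\geq\sigma^{-2}$,
\[
0\leq d_t(x,y)-I_\varphi(x,y)\leq
\Bigl(8+\frac32\Theta\Bigr)\Bigl(3+\frac{E(x,y)}{\sigma}\Bigr)\frac1{\sqrt t}.
\]
\end{proposition}

\begin{proof}
The first inequality follows from $|d\xi|\leq ds_t$.
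For the second, put $r=t^{-1/2}$, $E=E(x,y)$ and $N=3+E/\sigma$.
Let $\gamma\colon[0,L]\to\tX$ be the unit speed flat geodesic from $x$ to $y$, and set
\[
A_u=\{s\in[0,L]\mid\rho(\gamma(s))\leq u\}\qquad(u>0).
\]
If $s\in A_u$, the triangle inequality gives $\rho(x)\leq s+u$ and $\rho(y)\leq L-s+u$.
Thus $\rho(x)-u\leq s\leq L-\rho(y)+u$, and so
\begin{equation}\label{eq:interval}
A_u\text{ is contained in an interval of length }E+2u.
\end{equation}

(Step 1) \textit{At most $N$ zeros lie within flat distance $\sigma$ of $\gamma$.}
For each such zero $p$, choose a time $s_p$ with $\gamma(s_p)\in B(p,\sigma)$.
These times belong to $A_\sigma$, and any two of them differ by at least $3\sigma-2\sigma=\sigma$.
By \eqref{eq:interval}, there are at most $1+(E+2\sigma)/\sigma=N$ of them.

(Step 2) \textit{The measure of $A_u$ satisfies $|A_u|\leq2Nu$ for all $u>0$.}
For $u\geq\sigma$ this follows from \eqref{eq:interval}.
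For $u\leq\sigma$ it follows from Step 1, because a geodesic spends time at most $2u$ in a ball of radius $u$.
Writing $\rho^{-2}=\int_\rho^\infty2u^{-3}\,du$ and changing the order of integration, we deduce
\begin{equation}\label{eq:integral}
\int_{[0,L]\setminus A_r}\frac{ds}{\rho(\gamma(s))^2}
\leq\int_r^\infty\frac{2|A_u|}{u^3}\,du\leq\frac{4N}{r}.
\end{equation}

(Step 3)
The balls $B(p,r)$, $p\in Z$, are disjoint and convex.
By Step 1, the set $A_r$ therefore consists of at most $N$ intervals, each of which $\gamma$ maps into one such ball.
We apply Lemma \ref{lem:ball} to the endpoints of these intervals, and \eqref{eq:pointwise} to the rest of $\gamma$.
Together with \eqref{eq:realize} and \eqref{eq:integral}, this gives
\begin{align*}
d_t(x,y)&\leq\frac32\Theta Nr+\int_\gamma|d\xi|
+2r^2\int_{[0,L]\setminus A_r}\frac{ds}{\rho(\gamma(s))^2}\\
&\leq I_\varphi(x,y)+\Bigl(8+\frac32\Theta\Bigr)Nr.\qedhere
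\end{align*}
\end{proof}

\subsection{Proof for ideal polygons}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
The set $Z$ is finite.
Joining $x$ and $y$ to their nearest zeros, we see that $E(x,y)\leq\diam_\delta Z$.
Now apply Proposition \ref{prop:key}.
\end{proof}

\begin{remark}
The rate in Theorem \ref{thm:polygon} is optimal for every $\varphi$.
The polygon $C_t$ contains an ideal triangle, whose inradius is $\frac12\log3>\frac12$.
Hence its interior contains a regular quadrilateral with diagonals of length $1$, whose side length $\ell<1$ does not depend on $t$.
Let $x_1,\dots,x_4\in\C$ correspond to the vertices in cyclic order.
Then $d_t(x_1,x_3)+d_t(x_2,x_4)=1/\sqrt t$.
The four point condition in $T(\varphi)$ and the inequality $I_\varphi\leq d_t$ give $I_\varphi(x_1,x_3)+I_\varphi(x_2,x_4)\leq\ell/\sqrt t$.
Thus $\sup(d_t-I_\varphi)\geq(1-\ell)/(2\sqrt t)$.
\end{remark}

\section{Neighborhoods of the Cayley graph ends}\label{sec:ends}

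We recall the space $\tX\cup\partial_\infty\Gamma$ defined in \cite[Section 4]{Sak24}.
If $X=\C$, then $\partial_\infty\Gamma$ is empty, so we suppose that $X\neq\C$.
Give $X$ its complete conformal hyperbolic metric, or the metric $|dz/z|$ if $X=\C^\ast$.
An \textit{ideal arc} is a geodesic of this metric whose two ends tend to punctures; on $\C^\ast$ we allow only the rays $\{\arg z=\text{constant}\}$.
In the standard holomorphic coordinate of a cusp (or the coordinate $z^{\pm1}$ on $\C^\ast$), each end of an ideal arc is eventually a radius.

Cut $X$ into a disk along finitely many disjoint ideal arcs, and let $F\subset\tX$ be the closure of a lift of this disk.
The \textit{tiles} $aF$, $a\in\Gamma$, form a locally finite tiling of $\tX$.
Its dual graph $\mathcal G$ is a locally finite tree, namely the Cayley graph of $\Gamma$ for the generators dual to the arcs, and $\partial_\infty\Gamma$ is the set of ends of $\mathcal G$.
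Fix an equivariant embedding $\iota\colon\mathcal G\to\tX$.

A \textit{half-plane} $P$ is a component of the complement of a lift of an ideal arc.
Let $U_P$ be the union of $P$ with the ends of those rays of $\mathcal G$ whose image under $\iota$ eventually stays in $P$.
The sets $U_P$ and the open subsets of $\tX$ are taken as a basis of the topology of $\tX\cup\partial_\infty\Gamma$.

\begin{proposition}\label{prop:tiles}
If $U$ is a neighborhood of $\partial_\infty\Gamma$, then $\tX\setminus U$ meets only finitely many tiles.
\end{proposition}

\begin{proof}
For $a\in\Gamma$, let $W(a)$ be the union of the tiles $bF$ such that the segment from $1$ to $b$ in $\mathcal G$ contains $a$.
This set is connected.
Suppose that $\tX\setminus U$ meets infinitely many tiles.
By K\"onig's lemma, there is a geodesic ray $1=a_0,a_1,a_2,\dots$ in $\mathcal G$ such that no $W(a_j)$ is contained in $U$.
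The end of this ray lies in some $U_P\subset U$.

The line $\partial P$ meets only finitely many tiles, because each of its two ends is radial and so eventually lies inside one tile or along one side.
Hence $W(a_j)$ is disjoint from $\partial P$ for some $j$.
Choose $b$ with $\iota(1)\in bF$.
For large $i$, the point $\iota(a_i)$ lies both in $P$ and in $a_ibF\subset W(a_j)$.
By connectedness $W(a_j)\subset P\subset U$, which is a contradiction.
\end{proof}

\section{Convergence of distance functions: general case}

We return to an arbitrary pair $(X,\varphi)$ as in Section \ref{subsec:rays}.

\begin{theorem}\label{thm:general}
For every neighborhood $U$ of $\partial_\infty\Gamma$ there is a constant $K$ such that $0\leq d_t(x,y)-I_\varphi(x,y)\leq K/\sqrt t$ for all $x,y\in\tX\setminus U$ and all $t\geq\sigma^{-2}$.
\end{theorem}

In view of Proposition \ref{prop:key}, we only have to bound the excess on $\tX\setminus U$.
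This is a question about the flat metric near the poles.
Around a pole of order $m+2$, choose a small punctured coordinate disk $D=\{0<|z|\leq1\}$ on which
\[
\varphi=z^{-m-2}f(z)^2\,dz^2,\qquad\Re\bigl(f(z)/f(0)\bigr)>0,
\]
with $f$ holomorphic for $|z|\leq1$.
If $m=0$, we choose the coordinate so that $f$ is constant; this is achieved by the substitution $z\mapsto\exp\int f(z)\,dz/(f(0)z)$.
A \textit{sector} is a set of the form $\lambda(\{\Re\omega\geq0,\ |\Im\omega|\leq M\})$, where $M>0$ and $\lambda\colon\{\Re\omega\geq0\}\to\tX$ is a lift of the covering $\omega\mapsto z=e^{-\omega}$ of $D$.
We fix a base point $o\in\tX$.

\begin{lemma}\label{lem:sector}
The function $\delta(o,\cdot)-\rho$ is bounded from above on every sector.
\end{lemma}

\begin{proof}
Let $x=\lambda(\omega_0)$ with $\Re\omega_0\geq0$ and $|\Im\omega_0|\leq M$, and take a shortest flat path from $x$ to $\pi^{-1}(\{|z|=1\})$.
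Since $D$ contains no zero, this path is a straight segment of length at most $\rho(x)$.
We can write it as $\lambda(\omega(s))$, where $\omega(s)$ runs from $\omega_0$ to the imaginary axis.
It suffices to bound $|\Im\omega(s)-\Im\omega_0|$ independently of $x$.
Indeed, the path then ends in a fixed compact set $Q$, and $\delta(o,x)\leq\rho(x)+\max_Q\delta(o,\cdot)$.

We have $\lambda^\ast\varphi=(e^{m\omega/2}f\,d\omega)^2$.
If $m=0$, the flat metric is a constant multiple of $|d\omega|$, so $\Im\omega$ is constant along the shortest path.
If $m>0$, straightness means that $e^{m\omega/2}f\omega'$ has constant argument.
That is, for some constant $\theta$,
\[
\arg\omega'\equiv\Bigl(\theta-\frac m2\Im\omega\Bigr)-\arg\frac{f}{f(0)}\pmod{2\pi},
\qquad\Bigl|\arg\frac{f}{f(0)}\Bigr|<\frac\pi2 .
\]
At the values of $\Im\omega$ where $\theta-\frac m2\Im\omega\equiv-\frac\pi2$ we thus have $\Im\omega'<0$, so the path cannot cross these levels upward.
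Likewise it cannot cross downward the levels where $\theta-\frac m2\Im\omega\equiv\frac\pi2$.
The levels of each kind are spaced $4\pi/m$ apart, and hence $|\Im\omega(s)-\Im\omega_0|\leq4\pi/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Theorem \ref{thm:polygon}, we may assume that $X\neq\C$.
A tile is the union of a compact set and finitely many pieces, each lying over the region between two radii in an arbitrarily small neighborhood of a puncture.
A change of holomorphic coordinate at the puncture alters $\arg z$ by a bounded function, so each piece is contained in a sector.
By Proposition \ref{prop:tiles}, the set $\tX\setminus U$ is therefore covered by a compact set and finitely many sectors.
Lemma \ref{lem:sector} now gives $R\geq0$ such that $\delta(o,x)\leq\rho(x)+R$ on $\tX\setminus U$.
For $x,y\in\tX\setminus U$, we obtain
\[
\delta(x,y)\leq\delta(o,x)+\delta(o,y)\leq\rho(x)+\rho(y)+2R .
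\]
Thus $E(x,y)\leq2R$, and Proposition \ref{prop:key} proves the theorem with $K=(8+\frac32\Theta)(3+2R/\sigma)$.
\end{proof}

\begin{corollary}\label{cor:GH}
As $t\to\infty$, the Gromov--Hausdorff distance between $(\tX\setminus U,d_t)$ and $(\pr_\varphi(\tX\setminus U),d_{T(\varphi)})$ is $O(t^{-1/2})$.
In the ideal polygon case, this holds for $(\C,d_t)$ and the whole tree $T(\varphi)$.
\end{corollary}

\begin{proof}
The relation $\{(x,\pr_\varphi x)\mid x\in\tX\setminus U\}$ projects onto both spaces, and by Theorem \ref{thm:general} it distorts distances by at most $K/\sqrt t$.
For ideal polygons, take $U=\varnothing$.
\end{proof}

\begin{thebibliography}{HTTW95}

\bibitem[Ahl38]{Ahl38}
L.~V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. \textbf{43} (1938), 359--364.

\bibitem[All24]{All24}
D.~G.~L. Allegretti, \emph{Stability conditions and Teichm\"uller space}, Math. Ann. \textbf{390} (2024).

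\bibitem[BH99]{BH99}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Dum17]{Dum17}
D.~Dumas, \emph{Holonomy limits of complex projective structures}, Adv. Math. \textbf{315} (2017), 427--473.

\bibitem[DW15]{DW15}
D.~Dumas and M.~Wolf, \emph{Polynomial cubic differentials and convex polygons in the projective plane}, Geom. Funct. Anal. \textbf{25} (2015), 1734--1798.

\bibitem[Gup21]{Gup21}
S.~Gupta, \emph{Harmonic maps and wild Teichm\"uller spaces}, J. Topol. Anal. \textbf{13} (2021), 349--393.

\bibitem[Han96]{Han96}
Z.-C. Han, \emph{Remarks on the geometric behavior of harmonic maps between surfaces}, in: Elliptic and parabolic methods in geometry, A K Peters, 1996, 57--66.

\bibitem[HTTW95]{HTTW95}
Z.-C. Han, L.-F. Tam, A.~Treibergs and T.~Wan, \emph{Harmonic maps from the complex plane into surfaces with nonpositive curvature}, Comm. Anal. Geom. \textbf{3} (1995), 85--114.

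\bibitem[Min92]{Min92}
Y.~N. Minsky, \emph{Harmonic maps, length, and energy in Teichm\"uller space}, J. Differential Geom. \textbf{35} (1992), 151--217.

\bibitem[Nie23]{Nie23}
X.~Nie, \emph{Poles of cubic differentials and ends of convex $\mathbb{RP}^2$-surfaces}, J. Differential Geom. \textbf{123} (2023); arXiv:1806.06319.

\bibitem[Sag23]{Sag23}
N.~Sagman, \emph{Infinite energy equivariant harmonic maps, domination, and anti-de Sitter $3$-manifolds}, J. Differential Geom. \textbf{124} (2023).

\bibitem[Sak24]{Sak24}
K.~Sakai, \emph{Uniform degeneration of hyperbolic surfaces with boundary along harmonic map rays}, arXiv:2405.04851.

\bibitem[SS25]{SS25}
N.~Sagman and P.~Smillie, \emph{Local asymptotics for Hitchin's equations and high energy harmonic maps}, arXiv:2502.01395.

\bibitem[Str84]{Str84}
K.~Strebel, \emph{Quadratic differentials}, Springer, 1984.

\bibitem[SY78]{SY78}
R.~Schoen and S.-T. Yau, \emph{On univalent harmonic maps between surfaces}, Invent. Math. \textbf{44} (1978), 265--278.

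\bibitem[Wol89]{Wol89}
M.~Wolf, \emph{The Teichm\"uller theory of harmonic maps}, J. Differential Geom. \textbf{29} (1989), 449--479.

\bibitem[Wol91a]{Wol91a}
M.~Wolf, \emph{High energy degeneration of harmonic maps between surfaces and rays in Teichm\"uller space}, Topology \textbf{30} (1991), 517--540.

\bibitem[Wol91b]{Wol91b}
M.~Wolf, \emph{Infinite energy harmonic maps and degeneration of hyperbolic surfaces in moduli space}, J. Differential Geom. \textbf{33} (1991), 487--539.

\bibitem[Wol95]{Wol95}
M.~Wolf, \emph{Harmonic maps from surfaces to $\R$-trees}, Math. Z. \textbf{218} (1995), 577--593.

\end{thebibliography}

\end{document}
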